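\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

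\title{Beyond the Weil bound on average over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the curve defined by an absolutely irreducible $F\in\Z[X,Y]$ of bidegree $(d,e)$ and height $H$, and let $m=de$. Weil's theorem gives $|\#C(\F_p)-p-1|\leq 2m\sqrt{p}$. We prove that $2m$ can be replaced by $Tm^{3/4}(\log 2mH)^{1/4}$ for all but a proportion $O(T^{-4})$ of the primes. For curves of small height, this saves a power of the degree in the sum over primes of the coefficients of the Hasse--Weil $L$-function, in the range $x\geq m^3$. We also prove a Brun--Titchmarsh inequality at the ends of the Weil interval for every abelian variety over every number field. The results are unconditional and do not use automorphy.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

We estimate sums over primes of the coefficients of Hasse--Weil $L$-functions, with explicit dependence on the degree. Kaneko and Thorner \cite{KT} established a prime number theorem, uniform in the degree and the conductor, for $L$-functions that have an Euler product, a functional equation, suitable bounds for their coefficients, and a zero-free region. Their class contains the standard and Rankin--Selberg automorphic $L$-functions, whose zero-free regions have since been widened by Harcos and Thorner \cite{HT} and by Thorner \cite{Thorner}. The $L$-function of a general curve of genus at least $3$ is out of reach of these methods, because it is not known to continue beyond the half-plane $\mathrm{Re}(s)>1$ (in the analytic normalization).

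Let $F\in\Z[X,Y]$ be absolutely irreducible, with $\deg_XF=d\geq1$ and $\deg_YF=e\geq 1$. Let $H$ be the largest absolute value of a coefficient of $F$, and put
\[
m=de.
\]
The curve $F=0$ has genus at most $(d-1)(e-1)$, with equality for general $F$. We call a prime $p$ \emph{admissible} if $F \bmod p$ is absolutely irreducible of bidegree $(d,e)$. All but finitely many primes are admissible. For such $p$, let $C_p$ be the smooth projective model of $F=0$ over $\F_p$, and define
\[
a_p=p+1-\#C_p(\F_p),\qquad \lambda_F(p)=a_p/\sqrt{p}.
\]
For the remaining primes, put $a_p=\lambda_F(p)=0$. With finitely many exceptions, $\lambda_F(p)$ is the $p$-th coefficient of the normalized Hasse--Weil $L$-function of the curve. Weil's bound gives $|\lambda_F(p)|\leq 2m$, and hence\footnote{Implied constants are absolute and effective unless a subscript indicates otherwise. In Section \ref{sec:edge}, they may depend on the abelian variety and its field of definition.}
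\begin{equation}
\label{eqn:trivial}
\sum_{p\leq x}\lambda_F(p)\log p\ll mx.
\end{equation}
Our main result shows that the exponent of $m$ in Weil's bound can be lowered to $\frac34$ for most primes.

\begin{theorem}
\label{thm:main}
Let $F$, $m$, and $H$ be as above. If $V\geq1$ and $x\geq2$, then
\[
\sum_{\substack{V^2\leq p\leq x\\ |\lambda_F(p)|\geq V}}\log p\ll \frac{m^3\log(2mH)}{V^4}\,x.
\]
\end{theorem}

Theorem \ref{thm:main} improves on Weil's bound when the genus is comparable to $m$ and $\log(2mH)$ is small compared with $m$. Our second result has no such restriction. Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$. For a prime $\kp$ of good reduction, let $\lambda_A(\kp)\in[-2g,2g]$ be the trace of Frobenius divided by $\sqrt{\N\kp}$. Sums over $\kp$ run over primes of good reduction.

\begin{theorem}
\label{thm:edge}
If $0<\epsilon\leq\frac12$ and $x\geq\epsilon^{-2}$, then
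\[
\sum_{\substack{\N\kp\leq x\\ |\lambda_A(\kp)|\geq 2g-\epsilon^2}}\log\N\kp\ll_{A,K}\epsilon x\log\frac1\epsilon.
\]
\end{theorem}

\begin{remark}
For an elliptic curve with complex multiplication, Hecke's equidistribution theorem shows that the sum is $\gg\epsilon x$ once $x$ is large. Thus Theorem \ref{thm:edge} is sharp apart from the logarithm.
\end{remark}

We compare these theorems with three kinds of earlier work. First, potential automorphy gives the prime number theorem, and much more, for elliptic curves over totally real and CM fields \cite{BLGHT,ACC} and for abelian surfaces over totally real fields \cite{BCGP}. It is not available for general curves of higher genus; see \cite{Sutherland} for an account of how little is known about the size of $a_p$ in that case. Second, the work of Katz and Sarnak \cite{KS} describes $a_p$ as the curve varies over a given finite field, but it does not apply to one curve as $p$ varies. Third, the bounds of Drinfeld and Vl\u{a}du\c{t} \cite{DV} and of St\"ohr and Voloch \cite{SV} improve on Weil's bound when the genus is large in terms of $p$. For a fixed curve, this concerns only finitely many primes. To our knowledge, Theorem \ref{thm:main} gives the first unconditional power saving in \eqref{eqn:trivial} for general curves of small height, and Theorem \ref{thm:edge} gives the first unconditional proof that $|\lambda_A(\kp)|$ cannot tend to $2g$ for an arbitrary abelian variety. We make no use of the recent preprints \cite{OpenAI1,Liu} on the zeros of Hecke and Artin $L$-functions.

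These results fall short of the prime number theorem for curves, which predicts that the sum in \eqref{eqn:trivial} is $o(x)$. Our saving is in the degree and not in $x$. We also do not expect the exponent $\frac34$ to be optimal: for a general $F$, the Sato--Tate conjecture predicts that $\lambda_F(p)$ has mean square $1$.

The proof of Theorem \ref{thm:main} starts from the method of Stepanov \cite{Stepanov} and Bombieri \cite{Bombieri}. One can take as auxiliary functions the functions on $C\times C$ that vanish to high order on the diagonal, and the linear system that defines them does not depend on $p$. In characteristic zero, we control its solutions by Kodaira vanishing and the positivity of the divisors that Vojta \cite{Vojta} introduced for the Mordell conjecture. (See also \cite{FM}, where such divisors are studied through the associated vector bundles on $C$.) When $|a_p|$ is large, the graph of Frobenius meets Vojta's divisor negatively, and the system acquires many extra solutions modulo $p$. A high power of every such prime therefore divides one nonzero determinant, which Hadamard's inequality bounds. The idea of playing Frobenius congruences at many primes against an archimedean estimate appears in the work of D.~and G.~Chudnovsky \cite{CC} and Bost \cite{Bost}, and in the determinant argument against Landau--Siegel zeros in \cite{OpenAI2} (see also \cite{Banks}). Our proof of Theorem \ref{thm:edge} is a transcendence argument in the style of \cite{CC}.

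Section \ref{sec:applications} lists some consequences, which are proved in Section \ref{sec:final}. Section \ref{sec:bundles} contains the geometric estimates. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and Theorem \ref{thm:edge} in Section \ref{sec:edge}.

\section{Applications}
\label{sec:applications}

The prime number theorems in \cite{KT} and \cite[Theorem 5.13]{IK} rest on $\ell^1$ and $\ell^2$ estimates for the coefficients. For automorphic $L$-functions, such estimates come from Rankin--Selberg theory. Theorem \ref{thm:main} provides a substitute for curves, in a range of $x$ that does not involve the conductor.

\begin{corollary}
\label{cor:moments}
Let $F$ be as in Theorem \ref{thm:main}. If $x\geq m^3$, then
\[
\sum_{p\leq x}|\lambda_F(p)|^2\log p\ll m^{\frac32}(\log 2mH)^{\frac12}x,\qquad
\sum_{p\leq x}|\lambda_F(p)|\log p\ll m^{\frac34}(\log 2mH)^{\frac14}x.
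\]
\end{corollary}

Next, we specialize to the two most classical cases. The corresponding factors in Weil's bound have order $d$ and $n^2$, respectively.

\begin{corollary}
\label{cor:classical}
Let $T\geq1$.
\begin{enumerate}
\item If $f\in\Z[X]$ has degree $d\geq1$, height $H$, and no repeated roots, then
\[
\Big|\sum_{a\bmod p}\Big(\frac{f(a)}{p}\Big)\Big|\leq Td^{\frac34}(\log 2dH)^{\frac14}\sqrt{p}
\]
for all $p$ outside a set of primes of upper density $O(T^{-4})$.
\item If $F\in\Z[X,Y]$ is absolutely irreducible of total degree $n\geq2$ and height $H$, then
\[
\big|\#\{(a,b)\in\F_p^2\colon F(a,b)=0\}-p\big|\leq Tn^{\frac32}(\log 2nH)^{\frac14}\sqrt{p}
\]
for all $p$ outside a set of primes of upper density $O(T^{-4})$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:edge} shows that Weil's bound is never sharp on average.

\begin{corollary}
\label{cor:mean}
If $A$ is an abelian variety of dimension $g\geq1$ over a number field, then
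\[
\limsup_{x\to\infty}\frac1x\sum_{\N\kp\leq x}|\lambda_A(\kp)|\log\N\kp<2g.
\]
\end{corollary}

Finally, let $E$ be an elliptic curve over any number field $K$, and write $\lambda_E(\kp)=2\cos\theta_\kp$. The $n$-th symmetric power $L$-function has degree $n+1$ and coefficients $\lambda_{\mathrm{Sym}^nE}(\kp)=\sin((n+1)\theta_\kp)/\sin\theta_\kp$.

\begin{corollary}
\label{cor:sym}
If $n\geq1$ and $x\geq n^2$, then
\[
\sum_{\N\kp\leq x}|\lambda_{\mathrm{Sym}^nE}(\kp)|\log\N\kp\ll_{E,K}x(\log 2n)^2.
\]
\end{corollary}

\begin{remark}
The analytic conductor of the $n$-th symmetric power grows at least exponentially in $n$. The range of $x$ in Corollary \ref{cor:sym} is therefore polylogarithmic in the conductor.
\end{remark}

\section{Vector bundles of auxiliary functions}
\label{sec:bundles}

In this section, $k$ is either $\Q$ or $\F_p$, where $p>e$ is admissible. Let $C$ be the smooth projective model of $F=0$ over $k$. We write $g$ for its genus, $\omega$ for its canonical bundle, and $\sx,\sy\in k(C)$ for the coordinate functions. The function $\sx$ has degree $e$ and is separating, and $\sy$ has degree $d$. For a divisor $N$, put $L(N)=H^0(C,\cO(N))$. We use standard facts about curves and surfaces as in \cite[Chapters III--V]{Hartshorne}.

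\subsection{Preliminaries}

The closure $\overline{C}$ of $F=0$ in $\PP^1\times\PP^1$ has arithmetic genus $g_a=(d-1)(e-1)$, so $g\leq g_a\leq m-1$. The conductor of the normalization $C\to\overline{C}$ is an effective divisor $\kc$ on $C$ of degree $2(g_a-g)$ \cite[Chapter IV, \S3]{Serre}. For $n\geq0$, define
\[
U_n=\mathrm{span}_k\{\sx^i\sy^j\colon 0\leq i\leq n,\ 0\leq j<e\},\qquad N_n=n(\sx)_\infty+(e-1)(\sy)_\infty.
\]
The sheaf $\cO(n-d,-1)$ on $\PP^1\times\PP^1$ has no cohomology, so $U_n=H^0(\overline{C},\cO(n,e-1))$. It follows that
\begin{equation}
\label{eqn:sandwich}
L(N_n-\kc)\subseteq U_n\subseteq L(N_n),\qquad \dim U_n=(n+1)e,\qquad \deg N_n=(n+1)e+g_a-1.
\end{equation}

Fix an integer $\ell\geq10m$ and a sign $\sigma\in\{1,-1\}$. Since $e\leq m$, we can choose $n_0$, independently of $k$, such that
\[
u=(n_0+1)e\quad\text{and}\quad s=\sigma(u-\ell)\quad\text{satisfy}\quad 7m\leq s<8m.
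\]
Then $2m<u<2\ell$. We abbreviate $U=U_{n_0}$, $N=N_{n_0}$, and $N'=N-\kc$.

Let $D^{(j)}$ be the $j$-th Hasse derivative with respect to $\sx$. Consider the $\ell\times u$ matrix
\begin{equation}
\label{eqn:matrix}
(D^{(j)}v)_{j,v},
\end{equation}
where $0\leq j<\ell$ and $v$ runs over the monomial basis of $U$. If $\sigma=1$, let $\cW\subseteq\cO^u$ be the sheaf of regular vectors in its kernel. If $\sigma=-1$, let $\cW\subseteq\cO^\ell$ be the sheaf of regular vectors in the kernel of its transpose. The first bundle will detect curves with too many points, and the second will detect curves with too few.

For a vector bundle $\cV$ on $C$, define
\[
\delta(\cV)=\min\{\deg\cL\colon \cL\text{ is a line bundle and }\mathrm{Hom}(\cV,\cL)\neq0\},
\]
with $\delta(0)=\infty$. The following properties are immediate. If $\cV'\subseteq\cV$ have the same rank, then $\delta(\cV)\geq\delta(\cV')$. If $\cV'$ is a subbundle of $\cV$, then $\delta(\cV)\geq\min\{\delta(\cV'),\delta(\cV/\cV')\}$. If $B$ is a divisor, then $\delta(\cV(B))=\delta(\cV)+\deg B$. Our goal is the following estimate.

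\begin{proposition}
\label{prop:delta}
The bundle $\cW$ has rank $s$. Moreover:
\begin{enumerate}
\item if $k=\Q$, then $\delta(\cW)\geq-O(\ell^2)$;
\item if $k=\F_p$, then $\delta(\cW)\leq 9mp+\sigma\ell a_p+O(\ell^2)$.
\end{enumerate}
\end{proposition}

\subsection{Passing to $C\times C$}

Let $\pi_1,\pi_2\colon C\times C\to C$ be the projections, and let $\Delta$ be the diagonal. For a divisor $N^*$ on $C$, define the bundle of jets
\[
J(N^*)=\pi_{1*}\big(\pi_2^*\cO(N^*)|_{\ell\Delta}\big).
\]
For $v\in k(C)$, write $\partial v=1\otimes v-v\otimes1$. The generic fiber of $J(N^*)$ is $k(C)[\partial\sx]/(\partial\sx)^\ell$, in which $1\otimes v=\sum_{j<\ell}(D^{(j)}v)(\partial\sx)^j$. We use the basis $(\partial\sx)^j$ to regard $J(N^*)$ as a subsheaf of $k(C)^\ell$.

\begin{lemma}
\label{lem:jets}
There is an effective divisor $B$ with $\deg B\ll m\ell$ such that
\[
\cO^\ell(-B)\subseteq J(N')\subseteq J(N)\subseteq\cO^\ell(B).
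\]
\end{lemma}

\begin{proof}
Let $P$ be a closed point with uniformizer $t$. The stalks of $J(0)$ and $\cO^\ell$ at $P$ are $\cO_P[\partial t]$ and $\cO_P[\partial\sx]$. Put $z=\sx$ if $\sx$ is regular at $P$, and $z=1/\sx$ otherwise. The order of $z'=dz/dt$ at $P$ is the multiplicity of $P$ in the ramification divisor $R$ of $\sx$, and $\deg R=2g-2+2e\leq2m$.

We have $\partial z\in z'\partial t+(\partial t)^2\cO_P[\partial t]$. Hence $\partial z/z'^2$ is a polynomial in $\partial t/z'$ over $\cO_P$ with constant term $0$ and linear coefficient $1$. Reverting this series gives $\partial t/z'\in\cO_P[\partial z/z'^2]$, so
\[
\cO_P[\partial z]\subseteq\cO_P[\partial t]\subseteq z'^{-2\ell}\cO_P[\partial z].
\]
If $z=1/\sx$, then $\partial z=-z^2\partial\sx/(1+z\partial\sx)$ and $\partial\sx=-z^{-2}\partial z/(1+z^{-1}\partial z)$, so
\[
\cO_P[\partial z]\subseteq\cO_P[\partial\sx]\subseteq z^{-2\ell}\cO_P[\partial z].
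\]
Thus $\cO^\ell(-B_0)\subseteq J(0)\subseteq\cO^\ell(B_0)$, where $B_0=2\ell(R+(\sx)_\infty)$ has degree $O(m\ell)$.

If $N^*\in\{N,N'\}$ has multiplicity $\nu\neq0$ at $P$, then $J(N^*)_P=(t+\partial t)^{-\nu}J(0)_P$. This lies between $t^{|\nu|+\ell}J(0)_P$ and $t^{-|\nu|-\ell}J(0)_P$. The support of $N^*$ has degree at most $d+e+\deg\kc\leq4m$, and $\sum_P|\nu|\deg P\leq\deg N+\deg\kc\ll\ell$. The lemma follows.
\end{proof}

We define line bundles $\cM_1\subseteq\cM_2=\cM_1(\pi_2^*\kc)$ on $C\times C$ by
\[
(\cM_1,\cM_2)=\begin{cases}
\big(\pi_2^*\cO(N')(-\ell\Delta),\ \pi_2^*\cO(N)(-\ell\Delta)\big)&\text{if }\sigma=1,\\
\big(\pi_2^*\omega(-N)(\ell\Delta),\ \pi_2^*\omega(-N')(\ell\Delta)\big)&\text{if }\sigma=-1.
\end{cases}
\]
For either sign, \eqref{eqn:sandwich} shows that their degrees on the fibers of $\pi_1$ are $r_1=s+2g-g_a-1$ and $r_2=s+g_a-1$. Let $f_i$ be the numerical class of a geometric fiber of $\pi_i$, and let $\Delta'=\Delta-f_1-f_2$. Then
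\begin{equation}
\label{eqn:class}
\cM_i\equiv(r_i+\sigma\ell)f_2-\sigma\ell\Delta=-\sigma\ell f_1+r_if_2-\sigma\ell\Delta',\qquad 6m\leq r_i\leq9m.
\end{equation}
Put $\cE_i=\pi_{1*}\cM_i$, so that $\cE_1\subseteq\cE_2$. Since $r_i\geq2g$, we have $R^1\pi_{1*}\cM_i=0$, and the map $\pi_1^*\cE_i\to\cM_i$ is surjective.

\begin{lemma}
\label{lem:compare}
The bundle $\cW$ has rank $s$. There is a bundle $\cV$ with $\cE_1\subseteq\cV\subseteq\cE_2$ such that $\cV/\cE_1$ is locally free and
\[
\delta(\cV/\cE_1)\geq-2\deg B,\qquad |\delta(\cW)-\delta(\cV)|\leq\deg B.
\]
\end{lemma}

\begin{proof}
For $N^*\in\{N,N'\}$, we apply $\pi_{1*}$ to
\begin{equation}
\label{eqn:ses}
0\to\pi_2^*\cO(N^*)(-\ell\Delta)\to\pi_2^*\cO(N^*)\to\pi_2^*\cO(N^*)|_{\ell\Delta}\to0.
\end{equation}

Suppose that $\sigma=1$. We obtain exact sequences
\[
0\to\cE_1\to L(N')\otimes\cO\to J(N')\to0,\qquad 0\to\cE_2\to L(N)\otimes\cO\to J(N)\to0.
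\]
By definition, $\cW$ is the kernel of $U\otimes\cO\to J(N)$. By \eqref{eqn:sandwich}, it has rank $u-\ell$ and lies between $\cE_1$ and $\cE_2$. Take $\cV=\cW$. The quotient $\cV/\cE_1$ embeds in $(U/L(N'))\otimes\cO$. The jet of a local section of $U\otimes\cO(-2B)$ lies in $J(N')$ by Lemma \ref{lem:jets}, so it is also the jet of a local section of $L(N')\otimes\cO$. Therefore $\cV/\cE_1$ contains $(U/L(N'))\otimes\cO(-2B)$, and $\delta(\cV/\cE_1)\geq-2\deg B$.

Suppose that $\sigma=-1$. The first term of \eqref{eqn:ses} has negative degree on the fibers of $\pi_1$. Its first higher direct image is therefore locally free, and by relative Serre duality it is dual to $\cE_1$ when $N^*=N$ and to $\cE_2$ when $N^*=N'$. Also, $\deg N^*>2g-2$ because $u>g_a$. Dualizing, we obtain exact sequences
\[
0\to\cE_1\to J(N)^\vee\to L(N)^\vee\otimes\cO\to0,\qquad 0\to\cE_2\to J(N')^\vee\to L(N')^\vee\otimes\cO\to0,
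\]
which are compatible with the inclusions $\cE_1\subseteq\cE_2$ and $J(N)^\vee\subseteq J(N')^\vee$. Let $\cV$ be the kernel of $J(N)^\vee\to U^\vee\otimes\cO$. It has rank $\ell-u$ and lies between $\cE_1$ and $\cE_2$, and $\cV/\cE_1=(L(N)/U)^\vee\otimes\cO$ is trivial. Finally, $\cV$ and $\cW$ have the same generic fiber, and the dual of Lemma \ref{lem:jets} gives $\cW(-B)\subseteq\cV\subseteq\cW(B)$.
\end{proof}

The next lemma is a variant of Vojta's positivity result \cite{Vojta}. We include the proof to make the dependence on the genus explicit.

\begin{lemma}
\label{lem:ample}
Let $k=\Q$. If $\beta>0$, $\alpha\geq m\beta$, and $\alpha\beta\geq4m\gamma^2$, then a line bundle on $C\times C$ of class $\Lambda=\alpha f_1+\beta f_2+\gamma\Delta'$ is ample.
\end{lemma}

\begin{proof}
We work over $\mathbb{C}$ and apply the Nakai--Moishezon criterion. Since $\Delta'\cdot f_i=0$ and $\Delta'^2=-2g$, we have $\Lambda^2=2\alpha\beta-2g\gamma^2>0$. The class $\Lambda$ is positive on the fibers of both projections. Let $Z$ be any other irreducible curve, and let $z_i=Z\cdot f_i\geq1$ be the degree of $\pi_i$ on $Z$. Adjunction and the Riemann--Hurwitz formula for $\pi_2$ give
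\[
Z^2+(2g-2)(z_1+z_2)\geq(2g-2)z_2,
\]
so $Z^2\geq-2gz_1$. The class $Z'=Z-z_2f_1-z_1f_2$ is orthogonal to $f_1$ and $f_2$, and $-Z'^2=2z_1z_2-Z^2\leq2z_1z_2+2mz_1^2$. By the Hodge index theorem,
\[
\gamma^2(\Delta'\cdot Z')^2\leq4m\gamma^2(z_1z_2+mz_1^2)\leq\alpha\beta z_1z_2+\alpha^2z_1^2<(\alpha z_1+\beta z_2)^2.
\]
Hence $\Lambda\cdot Z=\alpha z_1+\beta z_2+\gamma\Delta'\cdot Z'>0$.
\end{proof}

\begin{remark}
In characteristic $p$, this argument fails for the graph of Frobenius, on which $\pi_2$ is inseparable. This is the source of the difference between the two parts of Proposition \ref{prop:delta}.
\end{remark}

\subsection{Proof of Proposition \ref{prop:delta}}

Since $\deg B\ll m\ell\leq\ell^2$, Lemma \ref{lem:compare} reduces both parts to the corresponding estimates for $\delta(\cV)$.

Let $k=\Q$. It suffices to prove that $\delta(\cE_1)>-2\ell^2$. Suppose that there is a nonzero map $\cE_1\to\cL$ with $\deg\cL\leq-2\ell^2$. By Serre duality, $H^1(C,\cE_1\otimes\omega\otimes\cL^{-1})\neq0$. The Leray spectral sequence then gives
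\[
H^1\big(C\times C,\cM_1\otimes\pi_1^*(\omega\otimes\cL^{-1})\big)\neq0.
\]
By \eqref{eqn:class}, this line bundle is the tensor product of the canonical bundle with a line bundle of class $\alpha f_1+\beta f_2-\sigma\ell\Delta'$, where
\[
\alpha=-\deg\cL-\sigma\ell\geq\ell^2\geq100m^2,\qquad \beta=r_1-2g+2\in[4m,11m].
\]
That class is ample by Lemma \ref{lem:ample}, which contradicts the Kodaira vanishing theorem.

Let $k=\F_p$. Let $\Gamma=\{(P,\mathrm{Frob}\,P)\}$ be the graph of Frobenius, which $\pi_1$ identifies with $C$. Restriction to $\Gamma$ gives maps $\cE_i\to\cM_i|_\Gamma$, and these are surjective because $\pi_1^*\cE_i\to\cM_i$ is. The map $\cM_1|_\Gamma\to\cM_2|_\Gamma$ is injective, since $\Gamma$ is not contained in $\pi_2^*\kc$. Therefore $\cE_2\to\cM_2|_\Gamma$ is nonzero on $\cE_1$, and hence on $\cV$. Since $f_2\cdot\Gamma=p$ and $\Delta\cdot\Gamma=\#C(\F_p)=p+1-a_p$, we find from \eqref{eqn:class} that
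\[
\delta(\cV)\leq\deg\cM_2|_\Gamma=r_2p+\sigma\ell(a_p-1)\leq9mp+\sigma\ell a_p+\ell.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We keep the notation of Section \ref{sec:bundles}, and we write $\cW_k$ for $\cW$ when the field matters. For a polynomial $G$, let $\|G\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative.

\subsection{An integral model}

We first show that the matrices \eqref{eqn:matrix} for the various fields $k$ come from one integral matrix of controlled size. The argument is a quantitative form of Eisenstein's theorem on algebraic power series. Put $\Phi=\partial F/\partial Y$ and $\mathcal{H}=m\|F\|$. Then $\Phi(\sx,\sy)\neq0$ and $2\leq\mathcal{H}\leq4m^2H$.

\begin{lemma}
\label{lem:integral}
There is an $\ell\times u$ matrix $M=(M_{j,v})$ over $\Z[X,Y]$ such that for every $k$, we have $M_{j,v}(\sx,\sy)=\Phi(\sx,\sy)^{2\ell}D^{(j)}v$ in $k(C)$. Its entries satisfy
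\[
\deg_XM_{j,v}\leq n_0+2\ell d,\qquad\deg_YM_{j,v}\leq e+2\ell e,\qquad\|M_{j,v}\|\leq\mathcal{H}^{17\ell}.
\]
\end{lemma}

\begin{proof}
Write $F(X+S,Y+S')=\sum_{i,j}F_{ij}S^iS'^j$. Then $F_{01}=\Phi$, and $\|F_{ij}\|\leq\mathcal{H}^{i+j}$ when $i+j\geq1$. We have
\[
F(X+\Phi^2S,Y+\Phi Z)-F(X,Y)=\Phi^2\big(Z-\Psi(Z)\big),\qquad\Psi(Z)=-\sum_{2i+j\geq2}F_{ij}\Phi^{2i+j-2}S^iZ^j.
\]
The iterates of $\Psi$, starting from $0$, converge $S$-adically to a series $Z=\sum_{\nu\geq1}Z_\nu S^\nu$ with $Z_\nu\in\Z[X,Y]$ and $Z=\Psi(Z)$. By induction, $Z_\nu$ has bidegree at most $(2\nu-1)(d,e)$.

For a series $G=\sum G_\nu S^\nu$, put $\|G\|_*=\sum\|G_\nu\|\mathcal{H}^{-15\nu}$. Since $\|F_{ij}\Phi^{2i+j-2}\|\leq\mathcal{H}^{3(i+j)}$, the inequality $\|G\|_*\leq\mathcal{H}^{-9}$ implies that
\[
\|\Psi(G)\|_*\leq\sum_{2i+j\geq2}\mathcal{H}^{-12i-6j}\leq6\mathcal{H}^{-12}\leq\mathcal{H}^{-9}.
\]
Hence $\|Z\|_*\leq\mathcal{H}^{-9}$, and both $X+\Phi^2S$ and $Y+\Phi Z$ have norm at most $2$.

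Regard a basis monomial $v$ of $U$ as a monomial in $X$ and $Y$. Its total degree is less than $2\ell$. Write $v(X+\Phi^2S,Y+\Phi Z)=\sum_jG_{j,v}S^j$. Then $\|G_{j,v}\|\leq2^{2\ell}\mathcal{H}^{15j}$, and $G_{j,v}$ has bidegree at most $(n_0+2jd,e+2je)$. Over $k(C)$, the pair $(\sx+\Phi^2S,\sy+\Phi Z)$ is the unique formal point of $F=0$ that lifts $(\sx,\sy)$ and has the given first coordinate. By the definition of the Hasse derivatives, $G_{j,v}(\sx,\sy)=\Phi(\sx,\sy)^{2j}D^{(j)}v$. We take $M_{j,v}=\Phi^{2\ell-2j}G_{j,v}$.
\end{proof}

\subsection{The determinant inequality}

\begin{proposition}
\label{prop:master}
There is an absolute constant $c_1\geq1$ such that for every integer $\ell\geq10m$,
\[
\sum_{p>e}\max\{0,\ \ell|a_p|-9mp-c_1\ell^2\}\log p\ll\ell^4\log(2mH).
\]
\end{proposition}

\begin{proof}
Only admissible primes contribute. Fix a sign $\sigma$. Let $M_\sigma$ be $M$ if $\sigma=1$, and its transpose if $\sigma=-1$. Let $b$ be the number of columns of $M_\sigma$. Both dimensions of $M_\sigma$ are at most $2\ell$. For $n\geq0$, define
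\[
h_k(n)=\dim_k\{w\in U_n^{\,b}\colon M_\sigma(\sx,\sy)w=0\}.
\]

We first express $h_k(n)$ in terms of an integer matrix. Consider the map of free $\Z$-modules
\[
\Theta_n\colon(w,q)\mapsto M_\sigma w-Fq.
\]
Here $w$ and $q$ are vectors over $\Z[X,Y]$. The entries of $w$ have bidegree at most $(n,e-1)$, and those of $q$ have bidegree at most $(n+n_0+2\ell d,2e+2\ell e)$. Over $k$, the vector $M_\sigma w$ vanishes on $C$ if and only if it equals $Fq$ for some $q$. Such a $q$ is unique and satisfies the stated degree bounds. Therefore
\begin{equation}
\label{eqn:kernel}
h_k(n)=\dim_k\ker(\Theta_n\otimes k).
\end{equation}
In particular, $h_{\F_p}(n)\geq h_\Q(n)$ for all $n$.

Next, we estimate the difference. By \eqref{eqn:sandwich}, $h_k(n)$ lies between $h^0(\cW_k(N_n-\kc))$ and $h^0(\cW_k(N_n))$. These differ by at most $s\deg\kc\leq16m^2$. The Riemann--Roch theorem now gives
\begin{equation}
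\label{eqn:RR}
h_k(n)=\deg\cW_k+sen+h^1(\cW_k(N_n))+O(m^2).
\end{equation}
For each $k$, the term $h^1$ vanishes when $n$ is large. Since $h_{\F_p}(n)\geq h_\Q(n)$, we deduce that
\begin{equation}
\label{eqn:degree}
\deg\cW_{\F_p}\geq\deg\cW_\Q-O(m^2).
\end{equation}

By Serre duality, $H^1(\cW_\Q(N_n))$ is dual to $\mathrm{Hom}(\cW_\Q,\omega(-N_n))$. By Proposition \ref{prop:delta}(1), it vanishes for some $n\ll\ell^2/e$. We fix this $n$, noting that $\deg N_n\ll\ell^2$. The bundle $\cW_{\F_p}$ has a quotient line bundle $\cL$ of degree $\delta(\cW_{\F_p})$, so Proposition \ref{prop:delta}(2) gives
\[
h^1(\cW_{\F_p}(N_n))\geq h^1(\cL(N_n))\geq-\delta(\cW_{\F_p})-\deg N_n-1\geq-\sigma\ell a_p-9mp-O(\ell^2).
\]
Combining this with \eqref{eqn:RR} and \eqref{eqn:degree}, we find an absolute constant $c_1\geq1$ such that
\begin{equation}
\label{eqn:jump}
h_{\F_p}(n)-h_\Q(n)\geq\max\{0,\ -\sigma\ell a_p-9mp-c_1\ell^2\}.
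\end{equation}

Write $\Theta_n$ as a matrix in the monomial bases. Let $\rho$ be its rank over $\Q$, and let $\mathcal{D}$ be a nonzero $\rho\times\rho$ minor. By \eqref{eqn:kernel}, the corresponding submatrix has corank at least $h_{\F_p}(n)-h_\Q(n)$ modulo $p$. The Smith normal form shows that $p$ divides $\mathcal{D}$ to at least this power. Hence
\begin{equation}
\label{eqn:divides}
\sum_{\substack{p>e\\ p\text{ admissible}}}\big(h_{\F_p}(n)-h_\Q(n)\big)\log p\leq\log|\mathcal{D}|.
\end{equation}

It remains to bound $\mathcal{D}$. There are $b(n+1)e\ll\ell^3$ columns that belong to $w$. By Lemma \ref{lem:integral}, the absolute values of the entries in each of them sum to at most $2\ell\mathcal{H}^{17\ell}$. Since $n_0\leq2\ell/e$ and $d\leq\ell/e$, the number of columns that belong to $q$ is $\ll\ell\cdot(\ell^2/e)\cdot\ell e=\ell^4$. For each of these, the corresponding sum is $\|F\|\leq\mathcal{H}$. By Hadamard's inequality,
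\[
\log|\mathcal{D}|\ll\ell^4\log\mathcal{H}\ll\ell^4\log(2mH).
\]
We insert this bound and \eqref{eqn:jump} into \eqref{eqn:divides}, and we add the results for the two signs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $V^2<441c_1m$, then $m^3/V^4\gg1$, and the theorem follows from Chebyshev's bound. Assume that $V^2\geq441c_1m$. For $P\geq V^2$, choose
\[
\ell=\lceil20m\sqrt{P}/V\rceil,\qquad\text{so that}\qquad20m\leq\ell\leq21m\sqrt{P}/V\quad\text{and}\quad c_1\ell^2\leq mP.
\]
If $P\leq p<2P$ and $|\lambda_F(p)|\geq V$, then $p>e$ and
\[
\ell|a_p|-9mp-c_1\ell^2\geq20mP-18mP-mP=mP.
\]
Proposition \ref{prop:master} therefore gives
\[
\sum_{\substack{P\leq p<2P\\|\lambda_F(p)|\geq V}}\log p\ll\frac{\ell^4\log(2mH)}{mP}\ll\frac{m^3\log(2mH)}{V^4}P.
\]
We sum this over $P=2^jV^2\leq x$ with $j\geq0$. \qed

\section{Proof of Theorem \ref{thm:edge}}
\label{sec:edge}

If $|\lambda_A(\kp)|$ is close to $2g$, then Frobenius differs from an integer by an endomorphism of small degree. On the other hand, Frobenius vanishes to high order at the origin. We exploit these two facts with one auxiliary function that serves many primes.

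\subsection{Preliminaries}

Fix a projective embedding of $A$ over $K$, with hyperplane bundle $\cL$ and degree $\deg A=(\cL^g)$. Choose coordinates $X_i$ such that $X_0$ does not vanish at the origin and $t_i=X_i/X_0$, for $1\leq i\leq g$, are local parameters there. The formal group law in the parameters $t=(t_1,\ldots,t_g)$ is given by algebraic power series. By Eisenstein's theorem, we may rescale the $t_i$ so that it has coefficients in $\cO_K$. For each integer $a\geq1$, multiplication by $a$ is then given by some $\mu_a(t)\in\cO_K[[t]]^g$.

We discard the finitely many primes at which the embedding or the local parameters do not reduce well. We also discard the primes of degree greater than $1$. Their total contribution to the sum in Theorem \ref{thm:edge} is $O(\sqrt{x})=O(\epsilon x)$.

Fix an integer $b\geq1$ with $b^g\geq2[K:\Q](g!)^2(3\deg A)^g$, and put
\[
y=\lceil\epsilon\sqrt{x}\rceil\leq2\epsilon\sqrt{x},\qquad n=2by^2,\qquad T_0=3n\deg A.
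\]
Let $j_0\geq2$ be an integer that is sufficiently large in terms of the fixed data. The primes with $\sqrt{\N\kp}<j_0y$ contribute $O(\epsilon^2x)$. For each integer $j$ with $j_0\leq j\leq1/\epsilon$, let $\mathcal{P}_j$ be the set of the remaining primes in the sum that satisfy $jy\leq\sqrt{\N\kp}<(j+1)y$. Since $n\ll\epsilon^2x$, it suffices to prove that
\begin{equation}
\label{eqn:window}
\sum_{\kp\in\mathcal{P}_j}\log\N\kp\ll n\log j.
\end{equation}

Fix $j$ and put $a=jy$. Let $\mathcal{R}$ be the set of $R\in\Z[t,t']$ of degree at most $n$ in $t$ and at most $b$ in $t'=(t_1',\ldots,t_g')$. For $R\in\mathcal{R}$, define
\[
\varphi_R(t)=R(t,\mu_a(t))\in\cO_K[[t]].
\]

\subsection{The auxiliary function}

\begin{lemma}
\label{lem:zero}
If $R\in\mathcal{R}$ is nonzero, then $\varphi_R$ vanishes at $t=0$ to order $O(n)$.
\end{lemma}

\begin{proof}
We use the following case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon}. Let $G=A\times A$ over $\mathbb{C}$, let $W$ be a subspace of $\mathrm{Lie}(G)$, and let $\deg_{n,b}$ denote degree with respect to $\cL^n\boxtimes\cL^b$. Suppose that a form of bidegree $(n,b)$ is not identically zero on $G$ and vanishes at the origin to order at least $2gS+1$ along $W$. Then there is an abelian subvariety $G'\neq G$ such that
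\begin{equation}
\label{eqn:philippon}
\binom{S+\kappa}{\kappa}\deg_{n,b}G'\ll\deg_{n,b}G,\qquad\kappa=\dim W-\dim(W\cap\mathrm{Lie}(G')).
\end{equation}
We apply this to the homogenization of $R$, which is nonzero on $G$ because $t$ and $t'$ are algebraically independent there. We take $W$ to be the tangent space of the graph of $[a]$. Since $b$ is fixed, the right side of \eqref{eqn:philippon} is $O(n^g)$.

Suppose that $\kappa=0$. Then $G'$ contains the graph of $[a]$, so $G'=\{(z,az+w)\colon z\in A,\ w\in A_1\}$ for an abelian subvariety $A_1$ of dimension $g_1<g$. The second projection of $G'$ is surjective. Its fibers are translates of $[a]^{-1}A_1$, which has degree $a^{2(g-g_1)}\deg A_1$. Hence $\deg_{n,b}G'\geq n^{g_1}a^{2(g-g_1)}$, and \eqref{eqn:philippon} gives $a^2\ll n$. Since $a^2=j^2n/(2b)$, this is impossible when $j_0$ is large.

Thus $\kappa\geq1$. The first projection of $G'$ has dimension at least $g-\kappa$, so $\deg_{n,b}G'\geq n^{g-\kappa}$. Now \eqref{eqn:philippon} gives $S\ll n$.
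\end{proof}

\begin{lemma}
\label{lem:auxiliary}
There is an $R\in\mathcal{R}$ such that $\varphi_R$ vanishes at $t=0$ to an exact order $T$ with $T_0\leq T\ll n$, and all conjugates of the coefficients of degree $T$ in $\varphi_R$ have modulus at most $j^{O(n)}$.
\end{lemma}

\begin{proof}
Fix an embedding $K\to\mathbb{C}$. The uniformization $\mathbb{C}^g\to A(\mathbb{C})$ is given in the coordinates $X_i$ by entire theta functions $\theta_i$ with $\theta_0(0)=1$ and $|\theta_i(z)|\leq\exp(O(1+|z|^2))$. On the polydisc $\max|t_i|\leq1/j$, the point $z$ is a holomorphic function of $t$ with $|z|\ll1/j$, so $|az|\ll y$. The series $\vartheta(t)=\theta_0(z)^n\theta_0(az)^b$ has constant term $1$ and does not depend on $R$. The product $\vartheta\varphi_R$ is a form of bidegree $(n,b)$ in the $\theta_i(z)$ and the $\theta_i(az)$, so it is holomorphic and bounded by $\|R\|e^{O(n)}$ on the polydisc. By Cauchy's inequality,
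\begin{equation}
\label{eqn:cauchy}
|\text{coefficient of $t^\nu$ in $\vartheta\varphi_R$}|\leq\|R\|e^{O(n)}j^{|\nu|}.
\end{equation}

Let the coefficients of $R$ range over $\{1,\ldots,Q\}$, so that $\|R\|\leq Qe^{O(n)}$. The number of coefficients is at least $(nb)^g/(g!)^2\geq2[K:\Q]T_0^g$. We count the possible truncations of $\varphi_R$ below degree $T_0$, choosing the coefficients in order of increasing degree. The coefficients of $t^\nu$ in $\varphi_R$ and in $\vartheta\varphi_R$ differ by a quantity that is determined by the coefficients of $\varphi_R$ of lower degree. Once those are chosen, \eqref{eqn:cauchy} confines each conjugate of the coefficient of $t^\nu$ to a disc of radius $Qj^{O(n)}$. This coefficient lies in $\cO_K$, so it has at most $(Qj^{O(n)})^{[K:\Q]}$ possible values. The number of truncations is therefore at most $(Qj^{O(n)})^{[K:\Q]T_0^g}$.

For some $Q=j^{O(n)}$, this is smaller than the number of polynomials. The difference of two polynomials with the same truncation is a nonzero $R\in\mathcal{R}$ such that $\|R\|\leq j^{O(n)}$ and $\varphi_R$ has order $T\geq T_0$. Lemma \ref{lem:zero} gives $T\ll n$. The series $\varphi_R$ and $\vartheta\varphi_R$ have the same terms of degree $T$, so \eqref{eqn:cauchy} gives the last assertion.
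\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}}

Let $R$ and $T$ be as in Lemma \ref{lem:auxiliary}. Let $\kp\in\mathcal{P}_j$ and $p=\N\kp$. Since $p\geq a^2=j^2n/(2b)$ and $j_0$ is large, we have $T<p$.

Let $\mathrm{Fr}$ be the Frobenius endomorphism of $A\bmod\kp$. Put $\phi=[a]-\mathrm{Fr}$ if $\lambda_A(\kp)>0$, and $\phi=[a]+\mathrm{Fr}$ otherwise. Let $\dagger$ be the Rosati involution attached to $\cL$. By \cite[\S21]{Mumford}, we have $\mathrm{Fr}^\dagger\mathrm{Fr}=p$ and
\[
\frac{(\cL^{g-1}\cdot\phi^*\cL)}{\deg A}=\frac{\mathrm{Tr}(\phi^\dagger\phi)}{2g}=(\sqrt{p}-a)^2+\frac{a\sqrt{p}}{g}\big(2g-|\lambda_A(\kp)|\big)\leq y^2+\epsilon^2x\leq2y^2.
\]

The expression $X_0^n(\phi^*X_0)^bR(t,\phi^*t)$ is a section of $\cL^n\otimes\phi^*\cL^b$ on $A\bmod\kp$. If it is nonzero, then its divisor has degree at most $(n+2by^2)\deg A<T_0$, so its multiplicity at the origin is less than $T_0$. However, $\mathrm{Fr}^*t_i=t_i^p$, so $\phi^*t$ agrees with $\mu_a(t)\bmod\kp$ in all degrees less than $p$. It follows that $R(t,\phi^*t)$ agrees with $\varphi_R\bmod\kp$ in all degrees less than $p$, and in particular it vanishes to order at least $T_0$. The section is therefore zero.

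Since $T<p$, every coefficient of degree $T$ in $\varphi_R$ lies in $\kp$. This holds for all $\kp\in\mathcal{P}_j$. By Lemma \ref{lem:auxiliary}, one of these coefficients is nonzero, and its norm has absolute value at most $j^{O(n)}$. This proves \eqref{eqn:window}, and the theorem follows. \qed

\section{Proofs of the applications}
\label{sec:final}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
By Weil's bound, the primes $p\leq4m^2$ contribute $O(m^4)=O(mx)$ to the first sum. Every larger prime satisfies $p\geq V^2$ for all $V\leq2m$. By Theorem \ref{thm:main} and Chebyshev's bound, these primes contribute
\[
\ll x\int_0^{2m}V\min\Big\{1,\frac{m^3\log(2mH)}{V^4}\Big\}\,dV\ll m^{\frac32}(\log2mH)^{\frac12}x.
\]
The second estimate follows from the first by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
For (1), take $F=Y^2-f(X)$, so that $m=2d$. For (2), we have $m\leq n^2$. In both cases, the left side equals $|a_p|+O_F(1)$. Write the right side as $2V\sqrt{p}$. If $V<1$, then $T\ll1$ and there is nothing to prove. Otherwise, all but finitely many exceptional primes satisfy $p\geq V^2$ and $|\lambda_F(p)|\geq V$. By Theorem \ref{thm:main}, their upper density is $\ll m^3\log(2mH)/V^4\ll T^{-4}$.
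\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Choose $\epsilon$ so small that the sum in Theorem \ref{thm:edge} is at most $x/2$ for all $x\geq\epsilon^{-2}$. By the prime ideal theorem, the upper limit is at most $2g-\epsilon^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
We may assume that $n\geq4$. If $|\lambda_{\mathrm{Sym}^nE}(\kp)|\geq V$, then $V\leq n+1$ and $|\sin\theta_\kp|\leq1/V$, so $|\lambda_E(\kp)|\geq2-2/V^2$. For $4\leq V\leq n+1$, we apply Theorem \ref{thm:edge} with $\epsilon=2/V$, which is permissible because $x\geq n^2\geq\epsilon^{-2}$. The sum in the corollary is therefore
\[
\ll_{E,K}x+x\int_4^{n+1}\frac{\log V}{V}\,dV\ll x(\log2n)^2.\qedhere
\]
\end{proof}

\end{document}
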